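\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\title{On the fixed part of $|m\psi|$ on the moduli space of stable pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\irr}{\mathrm{irr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Keel proved that the nef and big class $\psi$ on $\Mb_{g,1}$ is semiample in positive characteristic, whereas over $\bC$ all its multiples have base points in codimension two when $g\geq 3$. We determine the divisorial part of the stable base locus over $\bC$: it consists exactly of the boundary divisors with an unmarked tail of genus at least $3$. The obstruction appears at second order in the smoothing parameter of a node, and it is present for any number of marked points.
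\end{abstract}
\maketitle

\section{\bf Introduction}

The ground field is $\bC$ unless stated otherwise. A basic problem on the moduli space of curves is to describe the linear systems attached to its natural nef classes. The first example is the cotangent class $\psi$ on $\Mb_{g,1}$, that is, the relative canonical class of the universal stable curve. It is nef and big. Keel \cite{Keel} proved that it is semiample in positive characteristic, and that it is not semiample in characteristic zero when $g\geq 3$. Recently Choi \cite{Choi} extended Keel's argument to many other nef classes, and determined the pairs $(g,n)$ for which the $\psi$-classes on $\Mb_{g,n}$ are semiample.

Keel's base points are curves whose marked point lies on a rational bridge between two curves of positive genus. They form a locus of codimension two. As far as we know, it was open whether the stable base locus $\B(\psi)$ contains a divisor. In this note we find all the divisors that it contains.
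\medskip

\noindent{\bf Notation.} Let $n\geq 1$ and $1\leq i\leq g$, with $(g-i,n)\neq(0,1)$. Denote by $\Delta_i\subset\Mb_{g,n}$ the image of the gluing map
$$\Mb_{g-i,n+1}\times\Mb_{i,1}\longrightarrow\Mb_{g,n}.$$
This is the divisor of curves with an \emph{unmarked} tail of genus $i$. For a smooth pointed curve $(C,x,p)\in\M_{g-i,n+1}$, where $x=(x_1,\dots,x_n)$, let $Z_i(C,x,p)\subset\Delta_i$ be the image of $\{(C,x,p)\}\times\Mb_{i,1}$.
\medskip

Our first statement is local along these families of tails.

\begin{thm}\label{m1} Assume $i\geq 3$ and put $Z=Z_i(C,x,p)$. Let $a_1,\dots,a_n$ be integers, and let $s$ be a holomorphic section of $a_1\psi_1+\dots+a_n\psi_n$ on an open neighbourhood of $Z$ in $\Mb_{g,n}$. Then, near $Z$, the restriction $s|_{\Delta_i}$ is constant if all $a_j$ are zero, and is zero otherwise.

In particular, if some $a_j\neq0$, every global section of $\sum a_j\psi_j$ vanishes on $\Delta_i$.
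\end{thm}

The class $\psi$ is also trivial along tails of genus $1$ and $2$, and Keel's obstruction is already present in genus $2$. Nevertheless, sections can be lifted from these two divisors.

\begin{thm}\label{m2} Let $g\geq 3$. The prime divisors of $\Mb_{g,1}$ contained in $\B(\psi)$ are exactly $\Delta_3,\dots,\Delta_{g-1}$.
\end{thm}

Thus, for $m$ sufficiently divisible, $|m\psi|$ has exactly $g-3$ fixed components.

Kontsevich's compactification \cite{Kon} is the topological quotient of $\Mb_{g,n}$ that forgets the moduli of unmarked components. Our last statement shows how far this operation is from being holomorphic.

\begin{cor}\label{m3} Assume $i\geq 3$. If a holomorphic map from $\Mb_{g,n}$ to a complex space contracts one family $Z_i(C,x,p)$ to a point, then it contracts the whole divisor $\Delta_i$ to that point.
\end{cor}

To prove Theorem \ref{m1}, we expand a section in the parameter that smooths the node. The linear term gives Keel's obstruction in another form. The quadratic term gives a projective structure on the tail, and this contradicts a theorem of Zograf--Takhtajan \cite{ZT}. The idea of moving a coordinate change across a node, and the Schwarzian term that results, are familiar from conformal field theory; see \cite{BS,FS}.

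For Theorem \ref{m2} we follow Keel's plan of lifting sections from a thickening of the exceptional locus. He produces sections on the thickening with the Frobenius map, while we use a vanishing theorem on $\Mb_{2,1}$. We do not determine the components of $\B(\psi)$ of higher codimension. A candidate is described at the end.
\bigskip

We use the following conventions.
\begin{itemize}
\item $\Mb_{g,n}$ is the moduli stack. We write $\lambda$ for the Hodge class, $\delta_i$ for the class of $\Delta_i$, $\delta_{\irr}$ for the class of the divisor $\Delta_{\irr}$ of curves with a nonseparating node, and $\delta$ for the total boundary class.
\item The standard relations among these classes, and their pull-backs under gluing maps, are taken from \cite[Chapters XIII, XVII, XIX]{ACG}. In particular $K_{\Mb_{g,1}}=13\lambda-2\delta+\psi$.
\item $\cP\to\Mb_{g,n}$ is the bundle of $n$-tuples $v=(v_1,\dots,v_n)$ of nonzero tangent vectors at the marked points. A section of $\sum a_j\psi_j$ is a function on $\cP$ that is homogeneous of degree $a_j$ in $v_j$.
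\item $\B_+(L)$ is the augmented base locus of $L$, and ``$\equiv$'' is numerical equivalence.
\end{itemize}

\section{\bf Proof of the main results}

We begin with a computation at a single node. Fix a smooth curve $(C,x,v,p)$ of genus $g-i$ and a local coordinate $z$ centred at $p$. Let $(T,q)$ be a smooth pointed curve of genus $i$, and let $F$ be a holomorphic function on $\cP$ near the nodal curve $C\cup_{p=q}T$.

Given a coordinate $w$ centred at $q$, smooth the node by the plumbing $zw=t$. Write the value of $F$ on the resulting curve as
$$F(t;w)=F_0+F_1(w)t+F_2(w)t^2+\cdots.$$
For $k\geq1$ and small $\sigma$, cut a disc around $p$ out of $C$, and glue in a $\zeta$-disc by the map $z=\zeta+\sigma\zeta^{1-k}$. Attach $(T,q)$ at $\zeta=0$. Let $D_kF$ be the derivative of $F$ at $\sigma=0$ along this family of nodal curves. For $k=1$ the family moves the point $p$. For $k=2$ it is the Schiffer variation of $C$ at $p$.

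\begin{lem}\label{plumb} We have $F_k(aw)=a^{-k}F_k(w)$ for $a\in\bC^*$. If $w'$ is a coordinate centred at $q$ with $w/w'=1+cw^k+O(w^{k+1})$, then
$$F(t;w')=F(t;w)+c\,(D_kF)\,t^k+O(t^{k+1}).$$
\end{lem}
\begin{proof} The first assertion holds because $z\cdot aw=t$ means $zw=t/a$.

Fix a small $r>0$, and let $Q_t$ be the plumbing of the disc $\{|\zeta|<r\}$ with $T$ by $\zeta w=t$. The curve that defines $F(t;w)$ is obtained by gluing $Q_t$ to the outer part of $C$, by the map $z=\zeta$ on an annulus around $|\zeta|=r/2$.

Write $w/w'=h(w)$. For $t\neq0$, the surface $Q_t$ is an open subset of $T$, and on the annulus $t/w'=\zeta h(t/\zeta)$. Hence the curve that defines $F(t;w')$ is obtained from the same two pieces by the gluing
$$z=\zeta h(t/\zeta)=\zeta+t^k\eta(t,\zeta).$$
Here $\eta$ is holomorphic for small $t$ and for $\zeta$ in the annulus, and $\eta(0,\zeta)=c\zeta^{1-k}$.

Now glue $Q_t$ by the map $z=\zeta+\sigma\eta(u,\zeta)$, where $\sigma,u,t$ are independent small parameters. This gives a holomorphic family of stable curves, so the value $G(\sigma,u,t)$ of $F$ on it is holomorphic. We have
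$$G(0,u,t)=F(t;w),\qquad G(t^k,t,t)=F(t;w'),\qquad \partial_\sigma G(0,0,0)=c\,D_kF.$$
Taylor expansion in $\sigma$ gives the second assertion.
\end{proof}

We may also let $q$ move. For a local coordinate $u$ on $T$, put $\gamma_u(q)=F_1(u-u(q))$. This is a holomorphic function of $q$. If $\tilde u$ is another coordinate and $w=u-u(q)$, then
$$\tilde u-\tilde u(q)=\tilde u'(q)\Bigl(w+\frac{\tilde u''(q)}{2\tilde u'(q)}w^2+\cdots\Bigr).$$
Lemma \ref{plumb} with $k=1$ therefore gives
\begin{equation}\label{affine}
\gamma_{\tilde u}\,d\tilde u-\gamma_u\,du=-\tfrac12\,(D_1F)\,d\log\frac{d\tilde u}{du}.
\end{equation}

Recall that a \emph{projective connection} on a smooth curve assigns to each local coordinate $u$ a holomorphic function $P_u$, subject to
$$P_u\,du^2=P_{\tilde u}\,d\tilde u^2+S(\tilde u;u)\,du^2,$$
where $S$ is the Schwarzian derivative. Two projective connections differ by a quadratic differential. The following fact is well known.

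\begin{lem}\label{proj} For $i\geq3$, one cannot assign a projective connection to every smooth curve of genus $i$ in a way that is holomorphic in families.
\end{lem}
\begin{proof} Suppose that one can. Subtracting from the Fuchsian projective connection gives a smooth $(1,0)$-form $\theta$ on $\M_i$. By Zograf--Takhtajan \cite{ZT}, the $\bar\partial$-derivative of the difference between the Fuchsian connection and any local holomorphic family of connections is a nonzero constant multiple of the Weil--Petersson form $\omega_{WP}$.

Since $i\geq3$, there is a nonconstant map from a smooth projective curve $B$ to $\M_i$. On $B$ we have $\bar\partial\theta=d\theta$. Stokes' theorem gives $\int_B\omega_{WP}=0$, which is absurd.
\end{proof}

\begin{prop}\label{rigid} Let $F$ be holomorphic on a neighbourhood in $\cP$ of the compact family $\{(C,x,v,p)\}\times\Mb_{i,1}$. Near this family, the restriction of $F$ over $\Delta_i$ is a function $f$ of $(C,x,v,p)$ alone. Moreover:
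\begin{itemize}
\item[(1)] if $i\geq2$, then $f$ is locally independent of $p$;
\item[(2)] if $i\geq3$, then $f$ is locally constant.
\end{itemize}
\end{prop}
\begin{proof} The first assertion holds because $\Mb_{i,1}$ is compact and connected. In particular $D_kF$ does not depend on $(T,q)$.
\medskip

\noindent{\it Step 1}. The linear term.

If $D_1F\neq0$, then by (\ref{affine}) the forms $2\gamma_u\,du/D_1F$ define a holomorphic connection on the canonical bundle of $T$. This is impossible, since its degree is $2i-2\neq0$. Hence $D_1F=0$. The same holds at every nearby $(C,x,v,p)$, which proves (1). By (\ref{affine}) again, the coefficient $F_1$ defines a holomorphic $1$-form on $T$.
\medskip

\noindent{\it Step 2}. The quadratic term.

Let $F(\sigma,t;w)$ be the value of $F$ on the plumbing $(z-\sigma)w=t$. By Step 1, $F(\sigma,0;w)$ is independent of $\sigma$, and for each $\sigma$ the coefficient of $t$ is a holomorphic $1$-form on $T$. So the coefficient of $\sigma t$ is also a holomorphic $1$-form $\beta$ on $T$. Write $\beta=b_w(w)\,dw$ and put
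$$R(w)=F_2(w)-\tfrac12\,\frac{db_w}{dw}(0).$$
We have $R(aw)=a^{-2}R(w)$. Two further kinds of coordinate change remain to be considered.

First let $w'=w/(1+cw)$. The relation $zw'=t$ is the same as $(z-ct)w=t$. Hence $F(t;w')=F(ct,t;w)$, and
$$F_2(w')=F_2(w)+c\,b_w(0).$$
Since $dw/dw'=(1-cw')^{-2}$, we also have
$$\frac{db_{w'}}{dw'}(0)=\frac{db_w}{dw}(0)+2c\,b_w(0).$$
Therefore $R(w')=R(w)$.

Next let $w'=w-cw^3+O(w^4)$, so that $S(w';w)(0)=-6c$. The term involving $\beta$ does not change. Lemma \ref{plumb} with $k=2$ gives $R(w')=R(w)+c\,D_2F$.

Every coordinate change is one of the last kind followed by a M\"obius transformation. Thus the functions $R_u(q)=R(u-u(q))$ satisfy
$$R_u\,du^2=R_{\tilde u}\,d\tilde u^2+\tfrac16\,(D_2F)\,S(\tilde u;u)\,du^2.$$
They are defined for every smooth curve $T$ of genus $i$. They are holomorphic in families, because plumbing can be carried out in families. If $D_2F\neq0$, the functions $6R_u/D_2F$ contradict Lemma \ref{proj}. Hence $D_2F=0$ when $i\geq3$.
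\medskip

\noindent{\it Step 3}. Conclusion.

By (1), $f$ is locally a function on the deformation space of $(C,x,v)$. The tangent space of this space is $H^1(C,T_C(-2\sum x_j))$, so
$$df\in H^0\bigl(C,2K_C+2\textstyle\sum x_j\bigr).$$
The Schiffer variation at $p$ has Kodaira--Spencer class $\pm z^{-1}\partial_z$. Thus $D_2F$ is, up to a nonzero factor, the value at $p$ of the quadratic differential $df$. By Step 2 this value is zero for all $p$ in an open subset of $C$. Hence $df=0$. The same holds at all nearby points, which proves (2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m1}}]
Each curve of $Z$ has exactly one node that cuts off an unmarked tail of genus $i$. So, near $Z$, the divisor $\Delta_i$ is the union of the nearby families of tails.

Regard $s$ as a function on $\cP$. By Proposition \ref{rigid}(2), its restriction over $\Delta_i$ is locally constant near $Z$. It is also homogeneous of degree $a_j$ in $v_j$, so it is zero if some $a_j\neq0$. The last assertion follows because $\Delta_i$ is irreducible.
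\end{proof}

Next we construct sections. From now on $n=1$ and $g\geq3$, and $X$ denotes the coarse moduli space of $\Mb_{g,1}$. We use three known results.
\begin{itemize}
\item[(a)] For $h\geq2$, the class $\psi$ on $\Mb_{h,1}$ is nef, and it is big on every positive-dimensional subvariety that meets $\M_{h,1}$ (\cite{Keel}, \cite[Theorem 0.9]{GKM}).
\item[(b)] Consider a class $a\lambda-b_0\delta_{\irr}-\sum_{1\leq j\leq h/2} b_j\delta_j$ on $\Mb_h$, and put $b_{h-j}=b_j$. It is nef if $b_j\geq b_0\geq0$ for all $j$ and if Faber's inequalities
\begin{gather*}
a-12b_0+b_1\geq0,\qquad 2b_0\geq b_j,\qquad b_j+b_k\geq b_{j+k}\quad(j+k<h),\\
b_j+b_k+b_l+b_m\geq b_{j+k}+b_{j+l}+b_{j+m}\quad(j+k+l+m=h)
\end{gather*}
hold for all positive indices (\cite[Proposition 6.1]{GKM}).
\item[(c)] For a nef $\bQ$-Cartier divisor $L$ on a projective variety, $\B_+(L)$ is the union of the positive-dimensional subvarieties on which $L$ is not big (Nakamaye \cite{Nak}, and Birkar \cite{Bir} in the singular case). By Kodaira's lemma, every irreducible component of $\B_+(L)$ is itself such a subvariety.
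\end{itemize}

\begin{lem}\label{big} For $k\geq 1$, the class $\psi_1$ is big on every positive-dimensional subvariety $W\subset\Mb_{h,k}$ that meets $\M_{h,k}$.
\end{lem}
\begin{proof} This is clear for $(h,k)=(0,3)$ and $(1,1)$, and it is (a) for $h\geq2$, $k=1$. Otherwise let $\pi$ forget the last point, and argue by induction on $k$. We have $\psi_1=\pi^*\psi_1+E$, where $E$ is the section of $\pi$ given by the first point. Note that $W\not\subset E$.

If $W\to\pi(W)$ is generically finite, the claim follows at once. If not, then $E$ has positive degree on its general fibre. So $(a\pi^*\psi_1+E)|_W$ is big for $a\gg0$. Adding the effective divisor $(a-1)E|_W$ proves the claim.
\end{proof}

Near $\Delta_2$, the locus $\B_+(\psi)$ has further components, which come from elliptic tails and elliptic bridges. We contract these first. The class used for this purpose comes from the work of Hassett--Hyeon \cite{HH}.

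\begin{lem}\label{contract} Put $A=10\lambda-\delta-\delta_1+\psi$. There is a birational morphism $\varphi:X\to Y$ onto a normal projective variety that contracts exactly the curves on which both $A$ and $\psi$ have degree zero. Moreover $\psi\sim_{\bQ}\varphi^*L$ for a nef and big $\bQ$-Cartier divisor $L$ on $Y$.
\end{lem}
\begin{proof} On $\Mb_{g+2}$, the class $10\lambda-\delta-\delta_1$ has $b_1=b_{g+1}=2$, and all its other coefficients $b_j$ equal $1$. It is nef by (b). Attaching a fixed smooth curve of genus $2$ at the marked point gives a map $\Mb_{g,1}\to\Mb_{g+2}$, which pulls this class back to $A$. Hence $A$ is nef.

Define $\Theta$ on $X$ by requiring that $K_X+\Theta$ pull back to
$$K_{\Mb_{g,1}}+\tfrac7{10}\delta-\tfrac{13}{10}\delta_1=\tfrac{13}{10}A-\tfrac3{10}\psi .$$
On the stack, the boundary has normal crossings, and its coefficients are $\frac7{10}$ and $-\frac35$. The negative coefficient occurs only along $\Delta_1$. There the map to $X$ has ramification index $2$, so the coefficient in $\Theta$ is $\frac15$. Thus $\Theta$ is effective and $(X,\Theta)$ is klt.

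For $c=1,2$, the class $A+c\psi$ is nef, and $\frac{13}{10}(A+c\psi)-(K_X+\Theta)$ is a positive multiple of $\psi$. By the base point free theorem, $A+\psi$ and $A+2\psi$ are semiample. They are big and have degree zero on the same curves, so they define the same birational contraction $\varphi$. Their difference $\psi$ descends to $Y$.
\end{proof}

For an open substack $V\subset\M_{g-i,2}$, the gluing map identifies $V\times\Mb_{i,1}$ with a smooth open substack $U_i(V)$ of $\Delta_i$. We use the same symbol for its image in $X$.

\begin{lem}\label{null} Let $i\in\{1,2\}$ and $U=U_i(V)$.
\begin{itemize}
\item[(1)] We have $\varphi^{-1}(\varphi(U))=U$.
\item[(2)] If $i=1$, then $\B_+(L)$ does not meet $\varphi(U)$.
\item[(3)] If $i=2$, then every component of $\B_+(L)$ that meets $\varphi(U)$ is contained in $\varphi(\Delta_2)$.
\end{itemize}
\end{lem}
\begin{proof} Let $W\subset X$ be a subvariety. Decompose its general member into the irreducible component that carries the marked point and the connected components of the rest. Say that the latter have arithmetic genera $h_j$ and are attached at $k_j$ points. A finite cover $W'$ of $W$ then maps to
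$$\Mb_{h,k}\times\prod_j\Mb_{h_j,k_j},$$
where the first factor records the normalization of the marked component together with its special points. Let $\rho:W'\to\Mb_{h,k}$ be the projection. Its image meets $\M_{h,k}$, and $\psi$ pulls back to $\rho^*\psi_1$.

Suppose that $W$ is a curve contracted by $\varphi$. Then $\rho$ is constant by Lemma \ref{big}. So all members of $W$ have the same marked component, with the same special points. If $W$ meets $U$, it therefore lies in $U$. Since the fibres of $\varphi$ are connected, this proves (1).

Now let $N$ be a component of $\B_+(L)$ that meets $\varphi(U)$. Choose $W$ mapping generically finitely onto $N$. By (c), $\psi|_W$ is not big, and by (1), $W$ meets $U$.

The general member of $W$ thus specializes to a curve whose marked component has genus $g-i$. After removing its $j$-th unmarked piece, we are left with a connected curve of arithmetic genus at least $g-i$. Hence $h_j+k_j-1\leq i$. By stability,
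$$(h_j,k_j)\in\{(0,3),\ (1,1),\ (1,2),\ (2,1)\}.$$
The last type occurs only when $i=2$ and $W\subset\Delta_2$. So it suffices to derive a contradiction when only the first three types occur.

Fix a point of $\M_{h,k}$. The class $\psi$ is trivial on $\prod_j\Mb_{h_j,k_j}$. On a factor $\Mb_{1,1}$, the class $A$ restricts to
$$10\lambda-\delta_{\irr}+2\psi_1=0.$$
On a factor $\Mb_{1,2}$, with $E$ the divisor of reducible curves of compact type, it restricts to
$$10\lambda-\delta_{\irr}-2E+\psi_1+\psi_2=0.$$
Here we used the relations $\delta_{\irr}=12\lambda$ and, respectively, $\psi_1=\lambda$ or $\psi_1=\psi_2=\lambda+E$.

Hence $\varphi$ contracts $\prod_j\Mb_{h_j,k_j}$ to a point. Since $W\to N$ is generically finite, so is $\rho$. By Lemma \ref{big}, $\psi|_W$ is then big, a contradiction.
\end{proof}

The next lemma explains why genus $2$ differs from higher genus.

\begin{lem}\label{van} We have $H^1(\Mb_{2,1},k\psi)=0$ for $k\geq2$. For any smooth curve $T$ of genus $2$, the restriction $H^1(\Mb_{2,1},\psi)\to H^1(T,K_T)$ is injective.
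\end{lem}
\begin{proof} The relation $10\lambda=\delta_{\irr}+2\delta_1$ gives
$$k\psi+\delta_1\equiv K_{\Mb_{2,1}}+\tfrac7{10}\delta_{\irr}+\tfrac25\delta_1+(k-1)\psi .$$
Kawamata--Viehweg vanishing holds on the stack, as one sees by pushing down to the coarse space. It gives $H^1(k\psi+\delta_1)=0$ for $k\geq2$. The class $k\psi+\delta_1$ has negative degree on a general family of elliptic tails, so it has no sections on $\Delta_1$. Hence $H^1(k\psi)$ injects into $H^1(k\psi+\delta_1)=0$.

For the second assertion, consider the universal curve $\pi:\Mb_{2,1}\to\Mb_2$, for which $\psi=\omega_\pi$. The hyperelliptic involution acts by $-1$ on $\pi_*\omega_\pi$, so this bundle has no cohomology on $\Mb_2$. By the Leray spectral sequence, $H^1(\Mb_{2,1},\psi)$ injects into $H^0(\Mb_2,R^1\pi_*\omega_\pi)=H^0(\Mb_2,\OO)$. An element of this group is determined by its value at $T$.
\end{proof}

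Since $\psi$ is big on $\Mb_{g-2,1}$, Kodaira's lemma provides $m_0>0$ and a nonzero section $\tau\in H^0(\Mb_{g-2,1},m_0\psi)$ whose zero set supports an ample divisor containing the boundary. After replacing $\tau$ by a power, we may assume that $m_0L$ is Cartier and pulls back to $m_0\psi$ on $\Mb_{g,1}$.

Let $\pi:\Mb_{g-2,2}\to\Mb_{g-2,1}$ forget the second point. Write $\psi_1=\pi^*\psi+E$ as above, and let $e$ be the section that defines $E$. Put
$$s_0=\pi^*\tau\cdot e^{m_0}\in H^0(\Mb_{g-2,2},m_0\psi_1),\qquad V=\{s_0\neq0\}.$$
Then $V\subset\M_{g-2,2}$. Its coarse space is affine, because $\{\tau\neq0\}$ has affine coarse space and $E$ is relatively ample over it. We regard $s_0$ as a section of $m_0\psi$ on $U=U_2(V)$. As a function of $(C,x,v,p)$ it equals $\tau(C,x,v)$, so it does not depend on $p$.

\begin{prop}\label{formal} The section $s_0$ extends to the formal completion of $\Mb_{g,1}$ along $U$.
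\end{prop}
\begin{proof} The conormal bundle of $U=V\times\Mb_{2,1}$ is $\psi_2\boxtimes\psi$. So the obstruction to extending a section from order $k-1$ to order $k$ lies in
$$H^0(V,m_0\psi_1+k\psi_2)\otimes H^1(\Mb_{2,1},k\psi).$$
This group is zero for $k\geq2$, by Lemma \ref{van}.

For $k=1$, the same lemma allows us to test the obstruction on the curves $\{(C,x,p)\}\times T$, with $T$ smooth. Choose local holomorphic extensions $F^\alpha$ of $s_0$. On such a curve, the obstruction is the class of the cocycle $(\gamma_u^\alpha-\gamma_u^{\alpha'})\,du$ in $H^1(T,K_T)$.

Since $s_0$ does not depend on $p$, we have $D_1F^\alpha=0$. By (\ref{affine}), each $\gamma_u^\alpha\,du$ is then a holomorphic $1$-form that does not depend on the coordinate $u$. Hence the cocycle is a coboundary.
\end{proof}

We also need an elementary way to extend sections across the complement of $U$.

\begin{lem}\label{power} Let $S$ be a scheme of finite type over $\bC$, let $W\subset S$ be open, and let $s$ be a section over $W$ of a line bundle $M$ on $S$. Let $\nu:S'\to S$ be a proper morphism whose image contains $W$. Assume that $\nu^*s$ extends to a section of $\nu^*M$ that vanishes at all points of $\nu^{-1}(S\setminus W)$. Then $s^N$ extends to $S$ for all $N\gg0$.
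\end{lem}
\begin{proof} Let $I$ be the ideal sheaf of $S\setminus W$. By the Artin--Rees lemma, there is an integer $l$ such that no nonzero local section of $I^l$ is supported in $S\setminus W$. Extensions of $s^N$ to $I^l\otimes M^N$ are therefore unique. So it suffices to construct them when $S=\operatorname{Spec}R$ and $M$ is trivial.

Let $\Gamma\subset S\times\bP^1$ be the scheme-theoretic closure of the graph of $s$. As a set, $\Gamma$ is contained in the image of the graph of the extension of $\nu^*s$, since this image is closed. Thus $\Gamma$ misses $S\times\{\infty\}$, and its points over $S\setminus W$ lie in $S\times\{0\}$. In particular $\Gamma$ is finite over $S$.

Let $\bar R$ be the image of $R$ in $\OO(W)$, so that $R'=\OO(\Gamma)=\bar R[s]$. By the last paragraph, $s^a\in IR'$ for some $a$. The finite $R$-module $R'/\bar R$ is supported in $S\setminus W$, so $I^bR'\subset\bar R$ for some $b$. Hence $s^N\in I^l\bar R$ for all $N\geq a(l+b)$.
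\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m2}}]
By Theorem \ref{m1}, $\B(\psi)$ contains $\Delta_3,\dots,\Delta_{g-1}$. We show that it contains no other prime divisor $D$.
\medskip

{\it Case 1.} Assume that $D$ meets $\M_{g,1}$, or that $D=\Delta_{\irr}$. Then $\psi|_D$ is big by Lemma \ref{big}, applied to $\Mb_{g,1}$ or to $\Mb_{g-1,3}$. By (c), $D$ is not contained in $\B_+(\psi)$, and hence not in $\B(\psi)$.
\medskip

{\it Case 2.} Assume that $D=\Delta_1$. By Lemma \ref{null}(2), $\varphi(D)$ is not contained in $\B_+(L)$. So some section of a multiple of $L$ does not vanish identically on $\varphi(D)$, and we pull it back to $X$.
\medskip

{\it Case 3.} Assume that $D=\Delta_2$. As in Case 2, we may suppose that $\varphi(D)\subset\B_+(L)$.

Choose an ample Cartier divisor $H$ on $Y$, and a multiple $r$ of $m_0$ such that the base ideal $\mathfrak b$ of $|rL-H|$ has zero set $\B_+(L)$. Let $\mu:Y'\to Y$ be the blow-up of $\mathfrak b$, with $\mathfrak b\OO_{Y'}=\OO_{Y'}(-G)$. The divisor $\mu^*(rL-H)-G$ is free and $\mu$-ample, so $\mu^*(rL)-G$ is ample.

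Fix $j\gg0$. Then $\mu_*\OO_{Y'}(-jG)=\mathfrak b^j$. Since $L$ is nef, Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} gives $H^1(Y',\mu^*(mL)-jG)=0$ for all multiples $m\geq jr$ of $m_0$. Hence $H^1(Y,\mathfrak b^j\otimes\OO_Y(mL))=0$. If $S\subset Y$ is the subscheme defined by $\mathfrak b^j$, then the restriction
\begin{equation}\label{lift}
H^0(Y,mL)\longrightarrow H^0(S,mL)
\end{equation}
is surjective for these $m$.

Take $s_0$ and $U$ as in Proposition \ref{formal}, and put $W=\varphi(U)$. By Lemma \ref{null}(1), $W$ is open in $\varphi(D)$. By Lemma \ref{null}(3), it meets no other component of $S$. So $W$ is open in $S$, and we give it the induced scheme structure.

The morphism $\Mb_{g,1}\to Y$ is proper, it pushes $\OO$ forward to $\OO_Y$, and the inverse image of $W$ is $U$ as a set. By the theorem on formal functions, the formal extension of $s_0$ descends to the completion of $Y$ along $W$. It therefore gives a section $s$ of $m_0L$ on the scheme $W$, which vanishes nowhere.

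Apply Lemma \ref{power}, taking for $S'$ the coarse space of $\Mb_{g-2,2}\times\Mb_{2,1}$. The hypothesis holds because $s_0$ is regular on $S'$ and vanishes outside $V\times\Mb_{2,1}$. So $s^N$ extends to $S$ for $N\gg0$. By (\ref{lift}), it lifts to $Y$. The pull-back of this lift is a section of $Nm_0\psi$ that vanishes nowhere on $U$. Hence $\Delta_2\not\subset\B(\psi)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{m3}}]
Embed a neighbourhood of the image point in some $\bC^N$. The coordinates pull back to holomorphic functions near $Z_i(C,x,p)$. By Theorem \ref{m1}, the map is constant on a nonempty open subset of $\Delta_i$. Since $\Delta_i$ is irreducible, the map is constant on $\Delta_i$.
\end{proof}

We close by noting that Proposition \ref{rigid} also produces base points of higher codimension.

\begin{prop}\label{more} Let $g\geq3$. The locus $\B(\psi)\subset\Mb_{g,1}$ contains every curve of the following two kinds:
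\begin{itemize}
\item[(i)] it has a connected subcurve of arithmetic genus at least $3$ that does not contain the marked point;
\item[(ii)] it consists of a smooth rational component carrying the marked point, together with disjoint tails, all but at most one of which have genus $2$.
\end{itemize}
\end{prop}
\begin{proof} Let $s\in H^0(\Mb_{g,1},m\psi)$ with $m>0$.

(i) Say that the subcurve has genus $h$ and is attached at $k$ points. Varying it gives a map $\Mb_{h,k}\to\Mb_{g,1}$ along which $\psi$ is trivial. So $s$ pulls back to a constant. The image meets $\Delta_h$, and hence this constant is zero by Theorem \ref{m1}.

(ii) By Proposition \ref{rigid}(1), the section induced by $s|_{\Delta_2}$ on $\Mb_{g-2,2}$ has the form $\pi^*s'\cdot e^m$, where $s'$ is a rational section of $m\psi$ on $\Mb_{g-2,1}$. A pole of $s'$ would give a pole of $s$, so $s'$ is regular.

Let the curve have $r\geq2$ tails. Replacing one tail of genus $2$ by a marked point gives a point $y\in\Mb_{g-2,2}$. If $r=2$, then $e(y)=0$. If $r>2$, then $\pi(y)$ is a curve of kind (ii) with $r-1$ tails, and $s'$ vanishes there by induction on $r$.
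\end{proof}

\noindent{\bf Open Problem.} {\em Does $\B(\psi)$ consist exactly of the curves in Proposition \ref{more}?}
\medskip

Theorem \ref{m2} gives a positive answer in codimension one.

\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba and P. A. Griffiths, {\em Geometry of algebraic curves. Volume II}, Grundlehren Math. Wiss. {\bf 268}, Springer, 2011.

\bibitem{BS} A. A. Beilinson and V. V. Schechtman, {\em Determinant bundles and Virasoro algebras}, Comm. Math. Phys. {\bf 118} (1988), 651--701.

\bibitem{Bir} C. Birkar, {\em The augmented base locus of real divisors over arbitrary fields}, Math. Ann. {\bf 368} (2017), 905--921.

\bibitem{Choi} D. Choi, {\em Extremal effective curves and non-semiample line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2511.02019.

\bibitem{FS} D. Friedan and S. Shenker, {\em The analytic geometry of two-dimensional conformal field theory}, Nuclear Phys. B {\bf 281} (1987), 509--545.

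\bibitem{GKM} A. Gibney, S. Keel and I. Morrison, {\em Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. {\bf 15} (2002), 273--294.

\bibitem{HH} B. Hassett and D. Hyeon, {\em Log minimal model program for the moduli space of stable curves: the first flip}, Ann. of Math. (2) {\bf 177} (2013), 911--968.

\bibitem{Keel} S. Keel, {\em Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. (2) {\bf 149} (1999), 253--286.

\bibitem{Kon} M. Kontsevich, {\em Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. {\bf 147} (1992), 1--23.

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) {\bf 48}, Springer, 2004.

\bibitem{Nak} M. Nakamaye, {\em Stable base loci of linear series}, Math. Ann. {\bf 318} (2000), 837--847.

\bibitem{ZT} P. G. Zograf and L. A. Takhtajan, {\em On uniformization of Riemann surfaces and the Weil--Petersson metric on Teichm\"uller and Schottky spaces}, Math. USSR-Sb. {\bf 60} (1988), 297--313.

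\end{thebibliography}

\end{document}
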